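\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ip}{\mathbin{\lrcorner}}

\begin{document}

\title[Killing $2$-forms on four-manifolds]{A short proof of the classification
of Killing $2$-forms on four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

A differential form on a Riemannian manifold $(M,g)$ is a {\it Killing form} when
its covariant derivative is totally skew-symmetric, and a {\it $*$-Killing form}
when its Hodge dual is a Killing form, cf. \cite{uwe}. With vectors and $1$-forms
identified by $g$, a $2$-form $\psi$ is $*$-Killing exactly when
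\begin{equation}\label{killing}
\nabla_X\psi=2\,X\wedge K_1
\end{equation}
for some vector field $K_1$ and all $X$. In general relativity such a $\psi$ is
known as a closed conformal Killing--Yano tensor.

\smallskip

In this paper $M$ is oriented and of dimension $4$. The self-dual and
anti-self-dual parts $\psi_\pm$ of $\psi$ then provide four continuous functions
\begin{equation}\label{xy}
f_\pm=\frac{|\psi_\pm|}{\sqrt2},\qquad x=\frac{f_++f_-}{2},\qquad
y=\frac{f_+-f_-}{2},
\end{equation}
which are smooth on the open set $M_0=\{f_+f_-\neq0\}=\{x>|y|\}$. On $M_0$ the
metrics $f_\pm^{-2}g$ are K\"ahler, for complex structures $J_\pm$ of opposite
orientations, cf. Proposition~\ref{prop-kaehler}.

\smallskip

P.~Gauduchon and A.~Moroianu \cite{GM} proved that if $M$ is connected and $\psi$
is not parallel, then exactly one of three cases occurs. Either $x$ and $y$ are
independent on a dense open set, where the two K\"ahler structures are
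{\it ambitoric of hyperbolic type} and are given by an explicit Ansatz; or one of
$x,y$ is a non-zero constant, and they are {\it of Calabi type} on a dense open
set; or $y=0$, and $g$ is locally conformal to a product of surfaces on $M_0$.
Each of these descriptions has a converse. We give a short, self-contained proof
of the whole classification. The ambitoric Ansatz \cite[Theorem 4.1]{GM} is
Theorem~\ref{thm-ambitoric} below, the other two cases are
Theorem~\ref{thm-calabi} and Proposition~\ref{prop-product}, and the alternative
between them is Theorem~\ref{thm-global}. We do not revisit the examples or the
explicit curvature formulas of \cite{GM}.

\smallskip

The main point is Proposition~\ref{prop-separate}. The complex structures $J_+$
and $J_-$ agree on $dx$, so the $2$-form $d(J_+dx)$ is of type $(1,1)$ for both,
and has only two components. Two exterior differentiations determine these
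components. This separates the variables and, at the same time, produces the
closed $1$-forms which give the remaining coordinates, cf.
Section~\ref{sambitoric}. The same proposition is the starting point for the
Calabi case in Section~\ref{scalabi}. The Killing vector fields are read off from
the resulting metrics. The passage from the local models to $M$, in
Section~\ref{sglobal}, rests on one elementary lemma about geodesics.

\smallskip

In \cite{GM} the order is the opposite one. A curvature computation first shows
that the Ricci tensor is $J_\pm$-invariant and that $K_1$ is Killing. The Hessians
of $x,y$ and the covariant derivatives of $J_+dx$, $J_+dy$ are computed next, and
the coordinates are found from the pluriharmonic functions of $x,y$. None of these
steps is needed here. The local normal forms were also obtained in the physics
literature: by W.~Dietz and R.~R\"udiger \cite{DR} in Lorentzian signature, the
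generic model being the metric of B.~Carter \cite{carter}, and in all dimensions
by P.~Krtou\v{s}, V.~Frolov and D.~Kubiz\v{n}\'ak \cite{KFK} and by T.~Houri,
T.~Oota and Y.~Yasui \cite{HOY}. The closest in spirit is the proof sketched in
\cite{KFK}, where the Killing property already comes last. Both \cite{KFK} and
\cite{HOY} work out the Levi-Civita connection in an adapted frame, together with
its compatibility conditions; in dimension $4$, Proposition~\ref{prop-separate}
replaces that computation. Finally, V.~Apostolov, D.~Calderbank and P.~Gauduchon
\cite{ACG2}, and after them K.~Krasnov and A.~Shaw \cite{KS}, derive the general
ambitoric Ansatz from two complex structures, but there the Killing vector fields
are either assumed or obtained from a curvature condition.

\section{The two K\"ahler structures}\label{skaehler}

The material of this section is known, cf. \cite[Section 2]{GM}; we include the
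proofs. Proposition~\ref{prop-kaehler} goes back in essence to M.~Pontecorvo
\cite{pontecorvo}, and has a Lorentzian counterpart in \cite{FS}.

Let $\psi$ be a $2$-form. On $M_0$ we can write $\psi_\pm=f_\pm\sigma_\pm$, where
$\sigma_\pm=g(J_\pm\cdot,\cdot)$ and $J_+$, $J_-$ are orthogonal almost complex
structures inducing the given and the opposite orientation. We set
\[
g_\pm=f_\pm^{-2}g,\qquad \omega_\pm=f_\pm^{-2}\sigma_\pm,\qquad f=f_+/f_-,
\]
so that $g_-=f^2g_+$ and $\psi=f_+^3\omega_++f_-^3\omega_-$. Recall that
$\Lambda^\pm M$ is the sum of $\mathbb R\sigma_\pm$ and of the
$J_\pm$-anti-invariant $2$-forms. Two conformally related K\"ahler structures with
opposite orientations are said to form an {\it ambik\"ahler structure}
\cite{ACG2}.

\begin{prop}\label{prop-kaehler}
The form $\psi$ is $*$-Killing on $M_0$ if and only if $(g_+,J_+)$ and $(g_-,J_-)$
are K\"ahler and $J_+df_+=J_-df_-$. In that case $K_1=J_+df_+=J_-df_-$.
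\end{prop}

\begin{proof}
The self-dual part of \eqref{killing} is
\[
df_+(X)\,\sigma_++f_+\nabla_X\sigma_+
=g(J_+X,K_1)\,\sigma_++X\wedge K_1-J_+X\wedge J_+K_1 .
\]
Since $\nabla_X\sigma_+$ is orthogonal to $\sigma_+$, this is equivalent to the two
equations
\[
K_1=J_+df_+,\qquad
\nabla_X\sigma_+=X\wedge J_+\vartheta+J_+X\wedge\vartheta,
\]
where $\vartheta=df_+/f_+$. The Levi-Civita connection of $g_+$ is
$\nabla^+_XY=\nabla_XY-\vartheta(X)Y-\vartheta(Y)X+g(X,Y)\vartheta$, whence
\[
g\big((\nabla^+_XJ_+)\cdot,\cdot\big)
=\nabla_X\sigma_+-X\wedge J_+\vartheta-J_+X\wedge\vartheta .
\]
The second equation therefore says that $(g_+,J_+)$ is K\"ahler. For the
anti-self-dual part, reverse the orientation.
\end{proof}

From now on $\psi$ is $*$-Killing. Having opposite orientations, $J_+$ and $J_-$
commute, and $\tau=-J_+J_-$ is a trace-free orthogonal involution. Thus
$TM_0=T_1\oplus T_2$ is an orthogonal sum of two plane fields, with $\tau=1$ and
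$J_-=J_+$ on $T_1$, and with $\tau=-1$ and $J_-=-J_+$ on $T_2$. We write $J=J_+$
and denote by $\sigma_i$ the area form of $T_i$ oriented by $J$, so that
\[
\sigma_\pm=\sigma_1\pm\sigma_2,\qquad \psi=2x\,\sigma_1+2y\,\sigma_2,\qquad
*\psi=2y\,\sigma_1+2x\,\sigma_2 .
\]
The relation $J_+df_+=J_-df_-$ reads $(J_+-J_-)dx=-(J_++J_-)dy$. The left side lies
in $T_2$ and the right side in $T_1$, so both vanish, that is,
\begin{equation}\label{dxdy}
dx\in T_1,\qquad dy\in T_2 .
\end{equation}

Let $\Phi$ be the skew-symmetric endomorphism associated with $*\psi$, and put
\[
S=-\tfrac14\,\Phi^2,\qquad K_2=S(K_1).
\]
Both are smooth on all of $M$. On $M_0$ we have $S=y^2$ on $T_1$ and $S=x^2$ on
$T_2$, while $S=x^2\,{\rm I}=y^2\,{\rm I}$ outside $M_0$. Since
$X\ip *(X\wedge K_1)=0$, equation \eqref{killing} gives $(\nabla_X\Phi)X=0$. Hence
$\Phi(\dot\gamma)$ is parallel along every geodesic $\gamma$, and
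$g(S\dot\gamma,\dot\gamma)$ is constant; equivalently,
\begin{equation}\label{Skilling}
g\big((\nabla_XS)X,X\big)=0\quad\text{for all }X .
\end{equation}
On $M_0$ we have
\begin{equation}\label{K}
K_1=Jdx+Jdy,\qquad K_2=y^2\,Jdx+x^2\,Jdy .
\end{equation}
By \eqref{dxdy}, these vector fields annihilate $x$ and $y$, and
\begin{equation}\label{momenta}
K_1\ip\omega_\pm=d\Big(\frac1{x\pm y}\Big),\qquad
K_2\ip\omega_\pm=\mp\, d\Big(\frac{xy}{x\pm y}\Big).
\end{equation}
So $K_1,K_2$ are Hamiltonian for $\omega_\pm$, with $\omega_\pm(K_1,K_2)=0$, and
they are Killing for $g_\pm$ wherever they are Killing for $g$.

\section{Separating the variables}\label{sseparate}

On $M_0$ we put
\[
\rho=x^2-y^2>0,\qquad \nu_i=\sigma_i/\rho,\qquad A=\rho\,|dx|^2,\qquad
B=\rho\,|dy|^2 .
\]
By \eqref{dxdy},
\begin{equation}\label{AB}
dx\wedge Jdx=A\,\nu_1,\qquad dy\wedge Jdy=B\,\nu_2 .
\end{equation}
The forms $\omega_+=f^{-1}(\nu_1+\nu_2)$ and $\omega_-=f(\nu_1-\nu_2)$ are closed,
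so $d\nu_1=\frac{df}f\wedge\nu_2$ and $d\nu_2=\frac{df}f\wedge\nu_1$. As
$\frac{df}{f}=\frac2\rho(x\,dy-y\,dx)$, this becomes
\begin{equation}\label{dnu}
d\nu_1=-\frac{2y}\rho\,dx\wedge\nu_2,\qquad
d\nu_2=\frac{2x}\rho\,dy\wedge\nu_1 .
\end{equation}
Every $3$-form can be written uniquely as $\beta_2\wedge\nu_1+\beta_1\wedge\nu_2$
with $\beta_i\in T_i$; we call the two terms its $\nu_1$-part and its
$\nu_2$-part. Where $dx\neq0$, resp. $dy\neq0$, we set $\eta_1=Jdx/A$, resp.
$\eta_2=Jdy/B$, so that $\nu_1=dx\wedge\eta_1$, resp. $\nu_2=dy\wedge\eta_2$.

\begin{prop}\label{prop-separate}
On the open subset of $M_0$ where $y\,dx\neq0$,
\begin{equation}\label{eta1}
dA\wedge dx=0,\qquad d\eta_1=\frac2\rho\,(y\,\nu_2-x\,\nu_1).
\end{equation}
On the open subset of $M_0$ where $dy\neq0$,
\begin{equation}\label{eta2}
dB\wedge dy=0,\qquad d\eta_2=\frac2\rho\,(y\,\nu_2-x\,\nu_1).
\end{equation}
\end{prop}

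\begin{proof}
Since $J_+dx=J_-dx$ and $J_\pm$ are integrable, $d(Jdx)$ is invariant under both
$J_+$ and $J_-$. It is therefore a combination of $\sigma_+$ and $\sigma_-$, say
\begin{equation}\label{ddc}
d(Jdx)=a\,\nu_1+b\,\nu_2 .
\end{equation}
Differentiating the first identity in \eqref{AB} and using \eqref{dnu}, we get
\[
-b\,dx\wedge\nu_2=dA\wedge\nu_1-\frac{2yA}\rho\,dx\wedge\nu_2 .
\]
The $\nu_1$-part shows that $dA\in T_1$, and the $\nu_2$-part that $b=2yA/\rho$.
Next we differentiate \eqref{ddc} and keep the $\nu_2$-part:
\[
0=\Big(db-\frac{2ya}\rho\,dx\Big)\wedge\nu_2
=\frac{2y}\rho\Big(dA-\frac{2xA}\rho\,dx-a\,dx\Big)\wedge\nu_2 .
\]
The last bracket lies in $T_1$ and $y\neq0$, so $dA=(a+2xA/\rho)\,dx$. Consequently
\[
d\eta_1=\frac{d(Jdx)-dA\wedge\eta_1}{A}
=\frac{b}{A}\,\nu_2-\frac{2x}\rho\,\nu_1 ,
\]
which proves \eqref{eta1}.

As $J_+dy=-J_-dy$, the form $d(Jdy)$ is also a combination of $\nu_1$ and $\nu_2$.
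The relations \eqref{dxdy}, \eqref{AB} and \eqref{dnu} are preserved when
$(x,A,T_1,\nu_1)$ is exchanged with $(y,B,T_2,\nu_2)$, which turns $\rho$ into
$-\rho$. The same argument thus gives \eqref{eta2} wherever $x\,dy\neq0$, and
$x>0$ on $M_0$.
\end{proof}

\section{The ambitoric case}\label{sambitoric}

An ambik\"ahler structure is {\it ambitoric} \cite{ACG2} if it comes with two vector
fields, independent on a dense open set, which are Killing, Hamiltonian and
Poisson-commuting for both K\"ahler structures. The {\it hyperbolic} ones are those
given by the formulas for $g_\pm,J_\pm,\omega_\pm$ below, which are the normal
form of \cite{ACG2} for the polynomial $q(z)=2z$.

We denote by $\mathcal U$ the open subset of $M_0$ where
$d|\psi_+|\wedge d|\psi_-|\neq0$. By \eqref{dxdy}, it is the set where neither $dx$
nor $dy$ vanishes.

\begin{thm}\label{thm-ambitoric}
Let $\psi$ be a $*$-Killing $2$-form on an oriented Riemannian $4$-manifold
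$(M,g)$. On every simply connected open subset of $\mathcal U$ there are functions
$s,t$ such that $x,y,s,t$ are local coordinates and, with
$\theta_1=ds+y^2dt$ and $\theta_2=ds+x^2dt$,
\begin{equation}\label{ansatz}
\begin{gathered}
g=(x^2-y^2)\Big(\frac{dx^2}{A}+\frac{dy^2}{B}\Big)
+\frac{A\,\theta_1^2+B\,\theta_2^2}{x^2-y^2}=(x\pm y)^2g_\pm,\\
J_\pm dx=\frac{A\,\theta_1}{x^2-y^2},\qquad
J_\pm dy=\pm\frac{B\,\theta_2}{x^2-y^2},\qquad
\omega_\pm=\frac{dx\wedge\theta_1\pm dy\wedge\theta_2}{(x\pm y)^2},\\
\psi=2x\,dx\wedge\theta_1+2y\,dy\wedge\theta_2 .
\end{gathered}
\end{equation}
Here $A$ and $B$ are positive and, locally, $A=A(x)$ and $B=B(y)$. Moreover
$K_1=\partial/\partial s$ and $K_2=\partial/\partial t$ are Killing for $g$, and
they make $(g_\pm,J_\pm,\omega_\pm)$ an ambitoric structure of hyperbolic type.

Conversely, for any positive functions $A(x)$, $B(y)$ on an open subset of
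$\mathbb R^4$ where $x>|y|$, the structures $(g_\pm,J_\pm,\omega_\pm)$ defined by
\eqref{ansatz} are K\"ahler and form, with $\partial/\partial s$ and
$\partial/\partial t$, an ambitoric structure of hyperbolic type; and $\psi$ is a
non-parallel $*$-Killing form for $g$.
\end{thm}

\begin{proof}
Since $dy\neq0$ on $\mathcal U$, the set $\{y\neq0\}$ is dense in $\mathcal U$, so
\eqref{eta1} and \eqref{eta2} hold on all of $\mathcal U$. Thus $A$ is locally a
function of $x$, and $B$ of $y$. Furthermore
\[
d(\eta_2-\eta_1)=0,\qquad
d(x^2\eta_1-y^2\eta_2)=2x\,\nu_1-2y\,\nu_2+\rho\,d\eta_1=0 .
\]
Define $s$ and $t$ by
\begin{equation}\label{st}
ds=x^2\eta_1-y^2\eta_2,\qquad dt=\eta_2-\eta_1 .
\end{equation}
Then $\theta_i=\rho\,\eta_i$, so $dx,dy,ds,dt$ is a coframe. The formulas
\eqref{ansatz} just express $g$, $J_\pm$, $\omega_\pm$ and $\psi$ in the orthogonal
coframe $dx$, $Jdx=A\eta_1$, $dy$, $Jdy=B\eta_2$. Their coefficients do not depend
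on $s,t$, so $\partial/\partial s$ and $\partial/\partial t$ are Killing. The dual
$1$-forms of these fields are $A\eta_1+B\eta_2$ and $y^2A\eta_1+x^2B\eta_2$, that
is, $K_1$ and $K_2$ by \eqref{K}. By \eqref{momenta} the structure is ambitoric.

Conversely, \eqref{ansatz} defines two almost Hermitian structures of opposite
orientations. Their fundamental forms
\[
\omega_\pm=-d\Big(\frac1{x\pm y}\Big)\wedge ds\pm
d\Big(\frac{xy}{x\pm y}\Big)\wedge dt
\]
are closed. So are the $1$-forms
\[
J_\pm ds=-\frac{x^2dx}{A(x)}\pm\frac{y^2dy}{B(y)},\qquad
J_\pm dt=\frac{dx}{A(x)}\mp\frac{dy}{B(y)},
\]
obtained from \eqref{st} with $\eta_i=\theta_i/\rho$. Hence $ds+iJ_\pm ds$ and
$dt+iJ_\pm dt$ are closed and span the $(1,0)$-forms of $J_\pm$, so that $J_\pm$ is
integrable and both structures are K\"ahler. Finally,
$\psi=(x+y)^3\omega_++(x-y)^3\omega_-$ and $J_+d(x+y)=J_-d(x-y)\neq0$. By
Proposition~\ref{prop-kaehler}, $\psi$ is $*$-Killing and not parallel, and the
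first part of the theorem gives the remaining assertions.
\end{proof}

\begin{rem}
The coframe \eqref{st} is the one found in \cite[Section 4]{GM}, and checking
integrability on closed $(1,0)$-forms is a standard device for metrics of this
kind, cf. \cite{ACG1,ACG2}. The word ``locally'' in the statement matters only
when $x$ or $y$ has disconnected level sets: over a U-shaped domain of the
$(x,y)$-plane, for instance, $A$ may be chosen differently on the two arms.
\end{rem}

\section{The Calabi case}\label{scalabi}

\begin{defi}[\cite{ACG1}, in the form used in \cite{GM}]
An ambik\"ahler structure with $g_-=f^2g_+$ is {\it of Calabi type} with respect to
a vector field $K$ if $df$ and $K$ have no zeros, $K$ is Killing and Hamiltonian for
both K\"ahler structures, and $\tau K=\epsilon K$ with $\epsilon=\pm1$.
\end{defi}

\begin{thm}\label{thm-calabi}
Let $\psi$ be a $*$-Killing $2$-form on an oriented Riemannian $4$-manifold $(M,g)$.
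Suppose that, on an open subset of $M_0$, one of the functions $x,y$ is a non-zero
constant $k$ and $K_1$ has no zero. Then on this set $K_1$ is Killing for $g$,
$K_2=k^2K_1$, and the ambik\"ahler structure is of Calabi type with respect to
$K_1$, with $\epsilon=1$ if $y=k$ and $\epsilon=-1$ if $x=k$.

Conversely, any ambik\"ahler structure of Calabi type is induced, on the set
$\{f\neq\epsilon\}$, by a metric $g$ and a non-parallel $*$-Killing form $\psi$. This
set is the whole manifold if $\epsilon=-1$. On each of its components, $(g,\psi)$ is
unique up to a rescaling $(c^2g,c^3\psi)$.
\end{thm}

\begin{proof}
Let $z$ be the non-constant one of $x,y$. By \eqref{K}, $K_1=Jdz$ and
$K_2=k^2K_1$. Let $\mathcal V$ be the plane field $T_i$ containing $dz$, and
$\mathcal H$ the other one. Then $\tau=\epsilon$ and $S=k^2$ on $\mathcal V$, while
$S=z^2$ on $\mathcal H$, and $\rho=\epsilon(z^2-k^2)$. Put $C=\rho\,|dz|^2$ and
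$\theta=\rho\,Jdz/C$, and let $\nu$ be the form $\nu_j$ attached to $\mathcal H$.
Proposition~\ref{prop-separate} shows that $C$ is locally a function of $z$ and that
\[
d\theta=2\epsilon z\,dz\wedge\frac{Jdz}{C}+2(y\,\nu_2-x\,\nu_1)=2\epsilon k\,\nu .
\]
In particular $\nu$ is closed, so its kernel $\mathcal V$ is integrable.

Let $V$ and $Y$ be sections of $\mathcal V$ and $\mathcal H$. Polarizing
\eqref{Skilling}, we obtain
\[
0=g\big((\nabla_VS)Y,Y\big)+2g\big((\nabla_YS)Y,V\big)
=V(z^2)\,|Y|^2+2(z^2-k^2)\,g(\nabla_YY,V).
\]
Hence $(\mathcal L_Vg)(Y,Y)=-2g(\nabla_YY,V)=V(\log\rho)\,|Y|^2$. This means that
the restriction of $g/\rho$ to $\mathcal H$ descends to a metric $g_\Sigma$, with area
form $\nu$, on the local leaf space $\Sigma$ of $\mathcal V$. Therefore
\begin{equation}\label{calabi}
g=\rho\Big(\frac{dz^2}{C(z)}+g_\Sigma\Big)+\frac{C(z)}\rho\,\theta^2,\qquad
\psi=2z\,dz\wedge\theta+2k\rho\,\nu .
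\end{equation}
The field $K_1$ is tangent to $\mathcal V$, with $dz(K_1)=0$, $\theta(K_1)=1$ and
$K_1\ip d\theta=0$. It thus preserves $z$, $\theta$ and $g_\Sigma$, and is Killing. It
is Hamiltonian by \eqref{momenta}, and $df/f=-2\epsilon k\,dz/\rho$ has no zero.

Conversely, consider a structure of Calabi type. From $J_-K=\epsilon J_+K$ we get
$K\ip\omega_-=\epsilon f^2\,K\ip\omega_+$. Both $K\ip\omega_\pm$ are closed, so $df$ is
proportional to $K\ip\omega_+$, and $\tau\,df=\epsilon\,df$. By
Proposition~\ref{prop-kaehler}, the pairs inducing the structure are the pairs
$g=f_-^2g_-$, $\psi=f_+^3\omega_++f_-^3\omega_-$, where $f_->0$ and $f_+=ff_-$ satisfy
$df_+=\tau\,df_-$, that is,
\[
(\tau-f)\,d\log f_-=df .
\]
The operator $\tau-f$ is invertible on the dense set $\{f\neq1\}$. So on
$\{f\neq\epsilon\}$ this equation is equivalent to $d\log f_-=df/(\epsilon-f)$. Its
solutions are $f_-=c/|f-\epsilon|$, with $c>0$ locally constant. Since $df_-\neq0$,
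the form $\psi$ is not parallel.
\end{proof}

\section{Decomposable forms}\label{sproduct}

We have $\psi\wedge\psi=8xy\,v_g$, where $v_g$ is the volume form, and $x\geq|y|$. So
$\psi$ is decomposable at the points where $y=0$, and non-degenerate at all others.

\begin{prop}\label{prop-product}
If $y=0$ on an open subset of $M_0$, then $K_2=0$ there and, locally,
\begin{equation}\label{product}
g=x^2(g_1+g_2),\qquad \psi=2x^3\omega_1,
\end{equation}
where $(\Sigma_i,g_i)$ are oriented surfaces, $\omega_1$ is the area form of
$\Sigma_1$, and $x$ is a function on $\Sigma_1$. Conversely, for any such surfaces
and any positive function $x$ on $\Sigma_1$, the form $\psi$ in \eqref{product} is
$*$-Killing for $g$.
\end{prop}

\begin{proof}
By \eqref{K}, $K_2=0$. The metric $g_+=g_-=x^{-2}g$ is K\"ahler for both $J_+$ and
$J_-$, so $T_1$ and $T_2$ are parallel for it, and it is locally a product. By
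\eqref{dxdy}, $x$ is a function on the first factor, and
$\psi=2x\sigma_1=2x^3\omega_1$. The converse is a case of
Proposition~\ref{prop-kaehler}, with $f_+=f_-=x$.
\end{proof}

In this case $K_1$ is not Killing in general, because $g_1$ and $x$ are arbitrary.

\section{The global alternative}\label{sglobal}

It remains to show that the local models cannot be mixed on a connected manifold.
The following lemma is a simple version of an argument used to order the
eigenvalues of projectively equivalent metrics, cf. V.~Matveev
\cite[Section 3.1]{matveev}.

\begin{lemma}\label{lemma-Q}
Let $Q$ be a field of quadratic forms on a connected Riemannian manifold, not
identically zero, such that $Q(\dot\gamma)$ is constant along every geodesic
$\gamma$.

{\rm (i)} $Q$ does not vanish identically on any non-empty open set.

{\rm (ii)} If $Q$ is semi-definite at each point, then $Q\geq0$ everywhere or
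$Q\leq0$ everywhere.
\end{lemma}

\begin{proof}
The manifold is covered by convex open sets, each of which is a normal
neighbourhood of all its points. Let $U$ be one of them, containing a point $p$
with $Q_p\neq0$. The vectors $v$ with $Q_p(v)\neq0$ are dense in $T_pM$, and $Q$
takes the value $Q_p(v)$ on a vector at $\exp_pv$. Hence $Q\neq0$ on a dense subset
of $U$. Under the hypothesis of (ii), $Q$ has the sign of $Q_p$ on this subset, and
so on all of $U$. Every convex open set meeting $U$ now contains a point where
$Q\neq0$, with the same sign in case (ii), and we conclude by connectedness.
\end{proof}

The lemma applies to $Q(X)=g(SX,X)-c\,|X|^2$ for any constant $c$. It also applies
to $Q(X)=g(Z,X)^2$ for a Killing vector field $Z$, which gives the familiar fact
that $Z$ is zero as soon as it vanishes on a non-empty open set.

\begin{thm}\label{thm-global}
Let $\psi$ be a non-parallel $*$-Killing $2$-form on a connected, oriented Riemannian
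$4$-manifold $(M,g)$. Then $M_0$ is dense, and exactly one of the following holds.
\begin{enumerate}
\item The set $\mathcal U$ is dense. The fields $K_1,K_2$ are Killing on $M$ and
independent on $\mathcal U$, where $(g,\psi)$ is described by
{\rm Theorem~\ref{thm-ambitoric}}.
\item One of $x,y$ is a non-zero constant $k$ on $M$. The field $K_1$ is Killing on
$M$, $K_2=k^2K_1$, and {\rm Theorem~\ref{thm-calabi}} applies on the dense open set
$M_0\setminus K_1^{-1}(0)$.
\item $y=0$ and $K_2=0$ on $M$, and {\rm Proposition~\ref{prop-product}} applies on
$M_0$.
\end{enumerate}
The set where $\psi$ is non-degenerate is dense in the first two cases and empty in
the third.
\end{thm}

\begin{proof}
A decomposable $2$-form has self-dual and anti-self-dual parts of equal norm. So,
by \eqref{killing}, $\psi$ is parallel on any open set where $\psi_+$ or $\psi_-$
vanishes. Suppose that there is such a set, non-empty and connected. On it
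$S=c\,{\rm I}$ for a constant $c$, and by Lemma~\ref{lemma-Q}(i) this holds on $M$.
Then $x^2=y^2=c$ on $M$, so $f_+$ and $f_-$ are constant. One of them is zero, and
$\psi$ is parallel on $M$, a contradiction. Hence $M_0$ is dense.

By shrinking three times, we find in any non-empty open subset of $M_0$ a non-empty
connected open set on which each of $y$, $dx$, $dy$ vanishes either everywhere or
nowhere. Such a set is of one of four kinds:
\begin{enumerate}
\item[(a)] $y=0$; then $K_2=0$;
\item[(b)] $y\neq0$ and $dx=dy=0$; then $K_1=K_2=0$;
\item[(c)] $y\neq0$ and exactly one of $dx,dy$ is zero; then $K_1$ and $K_2=k^2K_1$
are Killing, for some $k\neq0$, by Theorem~\ref{thm-calabi};
\item[(d)] $y\neq0$, $dx\neq0$ and $dy\neq0$; then $K_1$ and $K_2$ are Killing by
Theorem~\ref{thm-ambitoric}.
\end{enumerate}
The union of these sets is dense, so $K_2$ is Killing on $M$.

Assume that (a) occurs. Then $K_2=0$ on $M$, and \eqref{K} gives $y\,dx=dy=0$ on
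$M_0$. The smooth function $4xy=f_+^2-f_-^2$ is therefore constant on $M$, hence
zero. We are in Case (3).

Assume that (a) does not occur. Then $y\neq0$ on a dense set, and $K_1$ is Killing
on $M$. As $\psi$ is not parallel, $K_1\neq0$ on a dense set, which excludes (b). If
(c) does not occur either, we are in Case (1). If it does, the Killing field
$K_2-k^2K_1$ vanishes on an open set, so $S(K_1)=k^2K_1$ on $M$. Thus $k^2$ is one of
the two eigenvalues $y^2\leq x^2$ of $S$, on a dense set and hence everywhere. It
follows that $S-k^2\,{\rm I}$ is semi-definite at each point. By
Lemma~\ref{lemma-Q}(ii), either $S\leq k^2\,{\rm I}$ on $M$, and then $x^2=k^2$ on
$M$, or $S\geq k^2\,{\rm I}$ on $M$, and then $y^2=k^2$ on $M$. We are in Case (2).

Finally, $\mathcal U$ is empty in Cases (2) and (3). These two cases cannot hold
together, since $x$ and $y$ would both be constant and $K_1$ would vanish.
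\end{proof}

\begin{rem}
The $J_\pm$-invariance of the Ricci tensor, on which the proof in \cite{GM} is
built, is now a consequence. In Cases (1) and (2), $1/f_\pm$ is a Killing potential
for $(g_\pm,J_\pm)$ by \eqref{momenta}, so its Hessian is $J_\pm$-invariant. The
trace-free Ricci tensor of $g$ is
${\rm Ric}^{g_\pm}_0+2f_\pm\big(\nabla^{g_\pm}d(1/f_\pm)\big)_0$, which is then
$J_\pm$-invariant as well.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ACG1} V.~Apostolov, D.~M.~J.~Calderbank, P.~Gauduchon,
{\it The geometry of weakly self-dual K\"ahler surfaces},
Compositio Math. {\bf 135} (2003), 279--322.

\bibitem{ACG2} V.~Apostolov, D.~M.~J.~Calderbank, P.~Gauduchon,
{\it Ambitoric geometry I: Einstein metrics and extremal ambik\"ahler structures},
J. Reine Angew. Math. {\bf 721} (2016), 109--147.

\bibitem{carter} B.~Carter,
{\it Hamilton--Jacobi and Schr\"odinger separable solutions of Einstein's equations},
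Comm. Math. Phys. {\bf 10} (1968), 280--310.

\bibitem{DR} W.~Dietz, R.~R\"udiger,
{\it Space-times admitting Killing--Yano tensors I, II},
Proc. Roy. Soc. London A {\bf 375} (1981), 361--378, and {\bf 381} (1982), 315--322.

\bibitem{FS} J.~J.~Ferrando, J.~A.~S\'aez,
{\it A Rainich-like approach to the Killing--Yano tensors},
Gen. Relativity Gravitation {\bf 35} (2003), arXiv:gr-qc/0212085.

\bibitem{GM} P.~Gauduchon, A.~Moroianu,
{\it Killing $2$-forms in dimension $4$}, arXiv:1506.04292.

\bibitem{HOY} T.~Houri, T.~Oota, Y.~Yasui,
{\it Closed conformal Killing--Yano tensor and uniqueness of generalized
Kerr--NUT--de Sitter spacetime}, Class. Quantum Grav. {\bf 26} (2009), 045015.

\bibitem{KS} K.~Krasnov, A.~Shaw,
{\it Kerr metric from two commuting complex structures}, arXiv:2408.04389.

\bibitem{KFK} P.~Krtou\v{s}, V.~P.~Frolov, D.~Kubiz\v{n}\'ak,
{\it Hidden symmetries of higher-dimensional black holes and uniqueness of the
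Kerr--NUT--(A)dS spacetime}, Phys. Rev. D {\bf 78} (2008), 064022.

\bibitem{matveev} V.~S.~Matveev,
{\it Projective Lichnerowicz--Obata conjecture}, arXiv:math/0407337.

\bibitem{pontecorvo} M.~Pontecorvo,
{\it On twistor spaces of anti-self-dual Hermitian surfaces},
Trans. Amer. Math. Soc. {\bf 331} (1992), 653--661.

\bibitem{uwe} U.~Semmelmann,
{\it Conformal Killing forms on Riemannian manifolds},
Math. Z. {\bf 245} (2003), 503--527.

\end{thebibliography}

\end{document}
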